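\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\gen}{genus}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Min-max minimal surfaces for rough metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the min-max theorem of Simon-Smith, with the optimal genus bound, holds for metrics of class $H^s$ with $s>3/2$, provided that sheets are allowed to touch. This is the whole range of $s$ in which the mean curvature of a surface is defined.
\end{abstract}
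\maketitle

\section{Introduction}

The area of a surface in a three-manifold is defined once the metric is continuous, and its mean curvature involves only first derivatives of the metric. One may ask whether every closed three-manifold contains a closed minimal surface as soon as this notion makes sense. Rough metrics do occur in practice. Noncollapsed limits of three-manifolds with curvature bounded in $L^p$, $p>3/2$, carry $W^{2,p}$ metrics \cite{Pe}, and initial data for the Einstein equations are constructed in $H^s$, $s>3/2$ \cite{Ma}. Such metrics can have unbounded Christoffel symbols, and curvature unbounded in both directions.

When the topology allows it, one can minimize area. In general there is nothing to minimize, and one turns to the min-max theory of Almgren-Pitts \cite{P} or to its refinement by Simon-Smith \cite{Sm}. Both obtain regularity from the estimates for stable surfaces of Schoen \cite{Sc} and Schoen-Simon \cite{SS}, and these depend on second derivatives of the metric. The recent work of De Rosa-Halavati-Wang \cite{DHW} extends the Simon-Smith theory in a different direction, to anisotropic integrands. Closer to our question is the construction of harmonic spheres in singular spaces in \cite{BF}, which needs an upper curvature bound and allows branching and crossing.

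Let us fix terminology. Throughout, $M$ is a closed connected oriented three-manifold and $\Sigma_0$ is a Heegaard surface in $M$. Choose a family $\{T_t\}_{t\in[0,1]}$ in which $T_0$ and $T_1$ are spines of the two handlebodies and the other $T_t$ are copies of $\Sigma_0$ foliating the rest of $M$. The \emph{width} of a continuous metric $g$ is
\begin{equation}
W(g)=\inf_{\phi}\sup_{t\in[0,1]}\Area_g(\phi_t(T_t)),
\end{equation}
where $\phi_t$ runs over smooth families of diffeomorphisms isotopic to the identity. It is positive \cite{CD}, and it is clearly continuous under uniform convergence of metrics.

We say that a closed embedded surface is \emph{derived from} another if it is obtained from it by finitely many isotopies, neck-pinch surgeries (compressions along embedded disks) and deletions of components. The genus of a disconnected surface is the sum of the genera of its components. These operations do not increase it.

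For smooth metrics one has the following theorem. The existence statement is due to Simon-Smith. The last sentence was conjectured by Pitts-Rubinstein and proved by Ketover.

\begin{thm}[Smooth Min-Max Theorem \cite{Sm,CD,DP,K}]\label{smooth}
Let $g$ be smooth. There are disjoint closed connected embedded minimal surfaces $\Gamma_1,\dots,\Gamma_k$ and positive integers $n_i$, even when $\Gamma_i$ is non-orientable, with $W(g)=\sum n_i\Area_g(\Gamma_i)$. Let $\Gamma^\epsilon$ consist of the boundaries of the tubular neighborhoods of each $\Gamma_i$ of radii $\epsilon/l$, $1\le l\le n_i/2$, together with those $\Gamma_i$ for which $n_i$ is odd. Then $\Gamma^\epsilon$ is derived from $\Sigma_0$ for all small $\epsilon$.
\end{thm}

For $q>2$, a \emph{$W^{2,q}$ immersion} is a $C^1$ immersion which is locally the graph of a $W^{2,q}$ function. For the metrics below, the Christoffel symbols have traces in $L^q$ on any such surface. Its mean curvature is therefore an $L^q$ function, and the immersion is \emph{minimal} if this function vanishes. This is equivalent to being a critical point of area (see Section \ref{rough}).

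Our main result is the following.

\begin{thm}[Min-Max Theorem for Rough Metrics]\label{main}
Let $g$ be a Riemannian metric on $M$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $g\in H^s$ with $3/2<s<5/2$, and $q=4/(5-2s)$;
\item[(b)] $g\in W^{2,p}$ with $3/2<p<3$, and $q=2p/(3-p)$;
\item[(c)] $g\in C^1$, and $2<q<\infty$.
\end{enumerate}
Then there are a closed oriented surface $S$, possibly disconnected, and a minimal $W^{2,q}$ immersion $F:S\to M$ such that
\begin{enumerate}
\item $\Area_g(F)=W(g)$,
\item $F$ is a $C^1$ limit of embeddings whose images are derived from $\Sigma_0$.
\end{enumerate}
In particular,
\begin{equation}\label{genusbound}
\gen(S)\le\gen(\Sigma_0).
\end{equation}
\end{thm}

\begin{rmk}
The lower limit for $s$ cannot be improved. For $s\le3/2$, functions in $H^{s-1}$ have no trace on a plane, so that even a coordinate plane has no mean curvature. The upper limits only serve to keep $q$ finite. In case (a) the metric lies in $C^{0,s-3/2}$ and the surface in $C^{1,s-3/2}$.
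\end{rmk}

\begin{rmk}
Multiplicities are recorded in $S$, so \eqref{genusbound} is the genus bound with multiplicity. By (2), sheets of $F$ never cross. They may touch without coinciding, since the strong maximum principle is false for these metrics (Example \ref{touch}). We do not know whether such touching can always be avoided.
\end{rmk}

We also treat the scale-invariant endpoint of (b), where the surface need no longer be $C^1$.

\begin{thm}\label{endpoint}
Let $g$ be a continuous Riemannian metric of class $W^{2,3/2}$. Then there are a closed oriented surface $S$ satisfying \eqref{genusbound} and a Lipschitz map $F:S\to M$ of class $W^{2,2}$, with $dF$ uniformly nondegenerate, which has zero mean curvature and area $W(g)$.
\end{thm}

For the three-sphere we obtain a rough version of the theorem of Simon-Smith and of an area estimate of Marques-Neves \cite{MN}.

\begin{cor}\label{sphere}
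Every metric on $S^3$ as in Theorem \ref{main} admits an immersed minimal two-sphere which is a $C^1$ limit of embedded spheres. In case (b), if the scalar curvature is at least $6$ almost everywhere, there is such a sphere of area at most $4\pi$.
\end{cor}

In short, we let the genus do the work that is usually done by stability. We solve the problem for smooth approximations of $g$ and measure the solutions in a fixed smooth metric. The Gauss-Bonnet formula, the monotonicity formula and a trace inequality together bound their total curvature, without any reference to second derivatives of $g$. Embeddedness then prevents branch points from forming in the limit.

The paper is organized as follows. In Section \ref{rough} we explain why the classical tools fail, define traces, and state a compactness result. Section \ref{reg} contains the local regularity theory, and Section \ref{proofcomp} proves the compactness result. In Section \ref{last} we deduce the results stated above. A linear estimate is proved in Appendix A.

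\section{Rough Metrics and Compactness}\label{rough}

We begin with two examples. The first shows that stability carries no information at this level of regularity.

\begin{example}
Let $\Sigma$ be a closed embedded minimal surface for a smooth metric $g$, and let $d$ be the distance to $\Sigma$. Put $\varphi=Ld^2\chi(d/\tau)$, where $\chi$ is a cutoff function equal to $1$ near $0$. In the metric $e^{2\varphi}g$, the surface $\Sigma$ has the same first and second fundamental forms as before, while the Ricci curvature in the normal direction has dropped by $4L$. So $\Sigma$ is stable if $L$ is large. But $\|\varphi\|_{W^{2,p}}\le CL\tau^{1/p}$, which tends to $0$ with $\tau$. Thus every embedded minimal surface becomes stable after an arbitrarily small change of the metric in $W^{2,p}$.
\end{example}

The second is the classical branching of geodesics (cf.\ Hartman \cite{H}).

\begin{example}\label{touch}
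Let $w(z)=1+|z|^{1+a}$ with $0<a<1$, and consider $w(z)\,dx^2+dy^2+dz^2$. This metric is $C^1$, and it is $W^{2,p}$ for $p<1/(1-a)$. The equation $u'=\sqrt{w(u)(w(u)-1)}$ has a local $C^2$ solution which vanishes for $x\le0$ and is positive for $x>0$. The graph $z=u(x)$ is minimal, and it leaves the minimal plane $z=0$ tangentially.
\end{example}

We now isolate the property of $g$ that we use. Fix a smooth reference metric $g_0$ with connection $D$. For a Radon measure $\mu$ on $M$, a continuous tensor $T$ and $q\ge2$, set
\[
\Theta(\mu)=\sup_{x\in M,\ r>0}\frac{\mu(B_r(x))}{r^2},\qquad
\|T\|_{(q)}=\sup_{\Theta(\mu)\le1}\|T\|_{L^q(\mu)}.
\]
Since $\mu(M)\le C\Theta(\mu)$, we have
\begin{equation}\label{traceineq}
\int|T|^q\,d\mu\le\Theta(\mu)\|T\|_{(q)}^q,\qquad
\int|T|^2\,d\mu\le C\,\Theta(\mu)\|T\|_{(q)}^2 .
\end{equation}

\begin{defn}
A continuous Riemannian metric $g$ is \emph{$q$-admissible} if there are smooth metrics $g_j$ converging uniformly to $g$ with $\|Dg_j-Dg_k\|_{(q)}\to0$ as $j,k\to\infty$. We call $g_j$ an \emph{approximating sequence}.
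\end{defn}

This does not depend on the choice of $g_0$.

\begin{lemma}\label{admissible}
The metrics in Theorem \ref{main} are $q$-admissible, and those in Theorem \ref{endpoint} are $2$-admissible. Any sequence of smooth metrics converging to $g$ uniformly and in the given space is approximating.
\end{lemma}

\begin{proof}
The $C^1$ case is clear. For the others we use the trace theorem of Adams \cite{A}. If $1<p<q<\infty$, $0<\sigma<3/p$, and $\mu$ is a measure on $\mathbb R^3$ with $\mu(B_r(x))\le r^{q(3-\sigma p)/p}$ for all balls, then the Riesz potential satisfies
\[
\|I_\sigma\psi\|_{L^q(\mu)}\le C(p,q,\sigma)\|\psi\|_{L^p(\mathbb R^3)}.
\]
The exponent of $r$ equals $2$ when $q=2p/(3-\sigma p)$. Taking $p=2$ and $\sigma=s-1$ gives $\|T\|_{(q)}\le C\|T\|_{H^{s-1}}$. Taking $\sigma=1$ and $3/2\le p<3$ gives $\|T\|_{(q)}\le C\|T\|_{W^{1,p}}$. Suitable sequences exist by mollification.
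\end{proof}

If $\Theta(\mu)<\infty$, then $Dg_j$ converges in $L^q(\mu)$ by \eqref{traceineq}. We call the limit the \emph{trace} of $Dg$ and denote it again by $Dg$. The same applies to the coordinate derivatives $\partial g$.

\begin{lemma}\label{trace}
The trace does not depend on the approximating sequence. If $u_j$ are uniformly Lipschitz functions on a disk, converging uniformly to $u$, whose graphs lie in a compact part of a chart, then
\[
\partial g_j(y,u_j(y))\to\partial g(y,u(y))\quad\text{in }L^q.
\]
\end{lemma}

\begin{proof}
Let $h_j$ be the difference of two approximating sequences. The volume measure has finite $\Theta$, so $Dh_j$ converges in $L^q(M)$. The limit is zero because $h_j\to0$ uniformly. Suppose that $\mu$ is compactly supported in a chart. The functions $v\mapsto\int|Dh_j(x+v)|^q\,d\mu(x)$ converge uniformly for small $v\in\mathbb R^3$, so their limit is continuous. By Fubini's theorem its integral is zero. Hence it vanishes at $v=0$, which proves the first claim.

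The second claim is clear if both $g_j$ and $g$ are replaced by a fixed $g_k$. The area measures of the graphs have uniformly bounded $\Theta$. So by \eqref{traceineq} the error in this replacement is small for $k$ large, uniformly in $j\ge k$.
\end{proof}

Consider a surface with unit conormal $\nu$ and second fundamental form $A$, both computed in the reference metric. Let $h$ be another smooth metric and put $\Gamma_h=\nabla^h-D$. The $h$-unit conormal is $\nu/|\nu|_h$, so the mean curvature with respect to $h$ is given by
\begin{equation}\label{mc}
|\nu|_h\,H_h=\tr_h\big(A+\nu\circ\Gamma_h\big).
\end{equation}
The trace is taken over the tangent plane, and $\Gamma_h$ is linear in $Dh$.

For admissible $g$ we define $H_g$ by \eqref{mc}, using the trace of $Dg$. Thus $H_g$ is the $L^q$ limit of $H_{g_j}$. Along a $C^1$ variation $F_t$ of a $W^{2,q}$ immersion, $\Area_{g_j}(F_t)$ converges to $\Area_g(F_t)$, and the first derivatives in $t$ converge uniformly by \eqref{traceineq}. Hence the usual first variation formula holds for $g$.

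The main ingredient in Theorem \ref{main} is the following.

\begin{prop}[Compactness]\label{compact}
Let $q>2$, and let $g$ be $q$-admissible with approximating sequence $g_j$. Let $\Sigma_j$ be smooth closed oriented embedded surfaces of bounded area and genus, with $\sup_{\Sigma_j}|H_{g_j}|\to0$. After passing to a subsequence, there are a closed oriented surface $S$, possibly empty or disconnected, and a $g$-minimal $W^{2,q}$ immersion $F:S\to M$ such that
\begin{enumerate}
\item $\Area_g(F)=\lim\Area_{g_j}(\Sigma_j)$,
\item $F$ is the $C^1$ limit of embeddings $F_j$, with $F_j(S)$ derived from $\Sigma_j$.
\end{enumerate}
\end{prop}

For a smooth limit metric, compactness results of this kind go back to Choi-Schoen \cite{CS} and White \cite{W}. We follow them in using the Gauss-Bonnet formula to confine the loss of compactness to finitely many points.

\section{Regularity Theory}\label{reg}

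\subsection{Preliminary lemmas and notation}
In this section $q>2$ and $\alpha=1-2/q$, and $D_r$ is a planar disk of radius $r$. The following estimate is proved in Appendix A.

\begin{lemma}\label{linear}
There is $\delta_0=\delta_0(q)>0$ with the following property. If $u\in W^{2,2}(D_1)$ and $|\Delta u|\le\delta_0|D^2u|+f$ with $f\in L^q(D_1)$, then $u\in W^{2,q}(D_{1/2})$ and
\[
\|D^2u\|_{L^q(D_{1/2})}\le C\big(\|D^2u\|_{L^2(D_1)}+\|f\|_{L^q(D_1)}\big).
\]
\end{lemma}

Fix $\delta,\theta\in(0,1/2]$ with $2\delta+\theta^2\le\delta_0$. We consider $W^{2,q}$ immersions into $\mathbb R^3$ which satisfy
\begin{equation}\label{star}
|H|\le\delta|A|+f,\qquad f\in L^q.
\end{equation}
All integrals are taken over the domain, so they count multiplicity.

If the graph of $u\in W^{2,2}(D_r)$ satisfies \eqref{star} and $|Du|\le\theta$, then $|\Delta u|\le(2\delta+\theta^2)|D^2u|+2f$. Lemma \ref{linear}, scaling and Morrey's inequality give
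\begin{equation}\label{graphest}
r^\alpha\|D^2u\|_{L^q(D_{r/2})}+\osc_{D_{r/2}}Du\le C\big(\|A\|_{L^2}+r^\alpha\|f\|_{L^q}\big).
\end{equation}
We say that a point $z$ of the domain \emph{has a graph of radius $r$} if some neighborhood of $z$ is mapped bijectively onto a graph with $|Du|\le\theta$ over the disk of radius $r$ centered at $z$ in its tangent plane.

Embeddedness excludes branch points through the next observation.

\begin{lemma}[No Branching]\label{nobranch}
Let $Q\subset\mathbb R^3$ be a compact annulus in a smooth embedded surface, disjoint from a line $\ell$. Suppose that the distance to $\ell$ is less than some $\rho$ on one boundary circle of $Q$ and greater than $\rho$ on the other. Then the core of $Q$ has winding number $0$ or $\pm1$ about $\ell$.
\end{lemma}

\begin{proof}
Change $\rho$ slightly so that $Q$ is transverse to the cylinder of radius $\rho$ about $\ell$. The intersection separates the two boundary circles of $Q$, so one of its components is homotopic in $Q$ to the core. This component is a simple closed curve on a cylinder.
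\end{proof}

We also need a local form of Langer's compactness argument \cite{L}.

\begin{lemma}[Patching]\label{patch}
Let $\Omega\subset M$ be open, and let $\Sigma_j$ be properly embedded oriented surfaces in $\Omega$ of bounded area. Suppose that each point of $\Omega$ has a neighborhood in a chart, and constants $r$ and $C$, such that for large $j$ every point of $\Sigma_j$ in this neighborhood has a graph of radius $r$ and $W^{2,q}$ norm at most $C$.

Then, for a subsequence, there are an oriented surface $S^\circ$, a proper $W^{2,q}$ immersion $F:S^\circ\to\Omega$, and embeddings $\varphi_j$ into $\Sigma_j$ of open sets exhausting $S^\circ$, with $\varphi_j\to F$ in $C^1_{loc}$. The local graphs converge in $C^1$ and weakly in $W^{2,q}$. For each compact $K\subset\Omega$ there is a compact $K'\subset S^\circ$ with $\Sigma_j\cap K\subset\varphi_j(K')$ for large $j$.
\end{lemma}

\begin{proof}
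Let $d_j$ be the intrinsic distance on $\Sigma_j$. By the area bound, for each compact $K$ and each $\eta>0$, the set $\Sigma_j\cap K$ has an $\eta$-net for $d_j$ whose size is bounded independently of $j$. Take countably many such nets, with $K$ exhausting $\Omega$ and $\eta\to0$. Pass to a diagonal subsequence along which the net points, their tangent planes, their graphs and their mutual distances in $[0,\infty]$ all converge.

In the disjoint union of the limit graphs, identify two points if the $d_j$-distance between the corresponding points of $\Sigma_j$ tends to zero. Near such points the two approximating graphs describe the same piece of $\Sigma_j$, so the identifications are made along open sets. The quotient $S^\circ$ is Hausdorff because $\lim d_j$ separates its points. Its natural map $F$ to $\Omega$ is a proper immersion.

Choose a $C^1$ vector field along $F$ which is transverse to $F$. Move each point along the geodesic in this direction until it meets the corresponding graph in $\Sigma_j$. On any compact set this defines $\varphi_j$ for large $j$, and $\varphi_j\to F$ in $C^1$. The maps $\varphi_j$ are injective on neighborhoods of a fixed size, and points which are apart in $S^\circ$ have images which are apart for $d_j$. So they are embeddings. The last claim follows from the choice of nets.
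\end{proof}

\subsection{Surfaces of small total curvature}

\begin{lemma}\label{epsreg}
There is $\epsilon_0=\epsilon_0(q)>0$ with the following property. Let $F$ be a proper $W^{2,q}$ immersion of a surface without boundary into $B_R\subset\mathbb R^3$. Suppose that \eqref{star} holds and
\[
\mathcal E:=\|A\|_{L^2}+R^\alpha\|f\|_{L^q}\le\epsilon_0.
\]
Then every point of $F^{-1}(B_{R/2})$ has a graph of radius $R/200$ on which
\[
R^\alpha\|D^2u\|_{L^q}+\sup|Du|\le C\mathcal E.
\]
\end{lemma}

\begin{proof}
Let $\rho(z)$ be the supremum of the radii of graphs at $z$. Fix $R'<R$, and put
\[
d(z)=R'-|F(z)|,\qquad m=\inf_{d(z)>0}\frac{\rho(z)}{d(z)}.
\]
Since $F$ is a proper $C^1$ immersion, $m>0$. We claim that $m\ge1/40$.

Suppose not, and choose $z$ with $r:=\rho(z)<2m\,d(z)$. Let $z'$ be within intrinsic distance $10r$ of $z$. Then $d(z')\ge d(z)/2$, and hence $\rho(z')>r/4$. By \eqref{graphest}, the tangent plane varies by at most $C\epsilon_0$ on the intrinsic ball of radius $r/8$ about $z'$. It therefore varies by at most $80C\epsilon_0$ along any path of length at most $10r$ starting at $z$.

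If $\epsilon_0$ is small, then along such paths the slope over the tangent plane at $z$ is at most $\theta$. So each radial segment of $D_{2r}$ in this plane lifts to a path of length at most $4r$ starting at $z$. The lift exists on the whole segment because $F$ is proper. These lifts form a graph of radius $2r$ at $z$, contradicting the definition of $r$.

Letting $R'\to R$, we find $\rho\ge R/80$ on $F^{-1}(B_{R/2})$. Now apply \eqref{graphest} with radius $R/100$.
\end{proof}

\section{Proof of Compactness: Proposition \ref{compact}}\label{proofcomp}

\subsection{Strategy}
The Gauss-Bonnet formula in the metric $g_j$ is of no use, since it contains the curvature of $g_j$. We apply it instead in a fixed smooth metric close to $g$, in which $\Sigma_j$ is no longer minimal. This bounds the total curvature by the integral of $|Dg_j|^2$ over $\Sigma_j$. The trace inequality bounds that integral by the area ratios of $\Sigma_j$, and the monotonicity formula bounds the area ratios by the total curvature. This circle of estimates closes. It then remains to understand the finitely many points at which curvature concentrates.

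\subsection{Set up}
Choose $g_0$ so close to $g$, and $r_0$ so small, that for large $j$ the metrics $g_j$ and $g$ differ by at most $\delta/3$ in operator norm both from $g_0$ and from the Euclidean metric of any $g_0$-normal chart of radius $r_0$. Taking the trace of $A$ in $g_j$ instead of the reference metric then changes it by at most $\delta|A|$. So \eqref{mc} gives
\begin{equation}\label{starj}
|H|\le\delta|A|+f_j\quad\text{on }\Sigma_j,\qquad f_j=C(1+|Dg_j|).
\end{equation}
Here $A$ and $H$ may be computed either in $g_0$ or in the Euclidean metric of such a chart. The two resulting values of $1+|A|$ are comparable.

Let $\mu_j$ be the $g_0$-area measure of $\Sigma_j$. Below, $C$ denotes a constant independent of $j$.

\subsection{Outline of Argument}
There are five steps. We prove Steps 2 and 3 here and complete the others afterwards.

\medskip\noindent\textbf{Step 1:} We show that
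\begin{equation}\label{apriori}
\int|A|^2\,d\mu_j+\Theta(\mu_j)+\int f_j^q\,d\mu_j\le C.
\end{equation}

\medskip\noindent\textbf{Step 2:} Pass to a subsequence along which $(1+|A|^2)\mu_j$ converges weakly. Let $P$ be the finite set of points at which the limit has an atom of mass at least $c\epsilon_0^2$, where $c$ is a small constant. If $x\notin P$, then by \eqref{starj} and \eqref{apriori}, Lemma \ref{epsreg} applies to $\Sigma_j$ in a small ball about $x$ for large $j$. Lemma \ref{patch} gives a limit
\[
F:S^\circ\to M\setminus P
\]
together with embeddings $\varphi_j$. By lower semicontinuity, $F$ has $\int|A|^2<\infty$, and its area measure has finite $\Theta$. Since $\mu_j(B_r(x))\le Cr^2$, no area is lost at $P$. Thus $\Area_g(F)=\lim\Area_{g_j}(\Sigma_j)$.

\medskip\noindent\textbf{Step 3:} On a local graph, \eqref{mc} takes the form
\[
H_{g_j}=a(g_j,Du_j)\cdot D^2u_j+b(g_j,Du_j)\cdot\partial g_j,
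\]
where $a$ and $b$ are smooth and the metric is evaluated at $(y,u_j(y))$. The coefficients converge uniformly, $D^2u_j$ converges weakly in $L^q$, and $\partial g_j$ converges in $L^q$ by Lemma \ref{trace}. Hence $F$ is $g$-minimal. In particular, in normal charts $F$ satisfies \eqref{star} with $f=C(1+|Dg|)\in L^q$.

\medskip\noindent\textbf{Step 4:} We show that near each point of $P$, the surface $F$ consists of finitely many $W^{2,q}$ graphs through that point, each with the point removed. Filling in the punctures gives a closed surface $S$ and a minimal $W^{2,q}$ immersion $F:S\to M$.

\medskip\noindent\textbf{Step 5:} We construct $F_j$ by surgery on $\Sigma_j$ near $P$.

\subsection{Completion of Step 1: Bounding the total curvature}
We compute in $g_0$. The Gauss equation gives $|A|^2\le H^2-2K+C$. By \eqref{starj} we have $H^2\le\frac12|A|^2+2f_j^2$. The Gauss-Bonnet formula therefore yields
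\begin{equation}\label{gb}
\frac12\int|A|^2\,d\mu_j+4\pi\chi(\Sigma_j)\le C\int f_j^2\,d\mu_j.
\end{equation}
Note that $\chi(\Sigma_j)\ge-2\gen(\Sigma_j)$ is bounded below.

Embed $(M,g_0)$ isometrically in some $\mathbb R^N$. By Simon's monotonicity formula \cite[\S1]{S2}, every closed surface $\Sigma\subset\mathbb R^N$ satisfies
\[
\Area(\Sigma\cap B_r(x))\le Cr^2\int_\Sigma|\vec H|^2
\]
for all $x$ and $r$. On $\Sigma_j$ we have $|\vec H|^2\le H^2+C$. With \eqref{gb}, this gives
\begin{equation}\label{loop1}
\Theta(\mu_j)+\int|A|^2\,d\mu_j\le C+C\int|Dg_j|^2\,d\mu_j.
\end{equation}
On the other hand, for any $k$, \eqref{traceineq} gives
\begin{equation}\label{loop2}
\int|Dg_j|^2\,d\mu_j\le C\sup_M|Dg_k|^2+C\,\Theta(\mu_j)\,\|Dg_j-Dg_k\|_{(q)}^2,
\end{equation}
with $C$ independent of $k$. Fix $k$ so large that for $j\ge k$ the last term can be absorbed into the left side of \eqref{loop1}. This is legitimate because $\Sigma_j$ is smooth, so that $\Theta(\mu_j)<\infty$. We obtain the first two bounds in \eqref{apriori}, and the third follows from \eqref{traceineq}.

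\begin{rmk}\label{critical}
This step also works for $q=2$, with $\delta=1/2$.
\end{rmk}

\subsection{Completion of Step 4: Removing the punctures}
We use the Euclidean metric of a normal chart centered at a point of $P$. Write $x$ for the position vector and $\nu$ for the unit normal of $F$. Put
\[
\epsilon(r)=\|A\|_{L^2(F^{-1}(B_r))}+r^\alpha\|f\|_{L^q},
\]
which tends to $0$ with $r$. We apply Lemma \ref{epsreg} in the balls $B_{|x|/2}(x)$. It shows that each point with $|x|$ small has a graph of radius $|x|/400$ on which
\begin{equation}\label{localosc}
\osc\nu\le C\epsilon(2|x|).
\end{equation}

\medskip\noindent\emph{(i) The ends are annuli.}
The tangential divergence of $x/|x|^2$ is $2(x\cdot\nu)^2/|x|^4$. Let $\psi$ be a radial cutoff function, supported in $B_{r_0}\setminus B_t$ and equal to $1$ on $B_{r_0/2}\setminus B_{2t}$, with $|D\psi|\le C/|x|$. The first variation formula gives
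\[
2\int\psi\,\frac{(x\cdot\nu)^2}{|x|^4}\le\int\frac{|D\psi|}{|x|}+\int\psi\,|H|\,\frac{|x\cdot\nu|}{|x|^2}.
\]
The first term on the right is bounded independently of $t$, by the bound on area ratios. Since $H\in L^2$, Young's inequality shows that $(x\cdot\nu)^2/|x|^4$ is integrable near the origin.

Fix $\eta>0$, and suppose that $|x\cdot\nu|\ge\eta|x|$ at a point very close to the origin. By \eqref{localosc}, the graph at this point contributes at least $c(\eta)>0$ to the integral. This cannot happen arbitrarily close to the origin, and therefore
\begin{equation}\label{radial}
x\cdot\nu=o(|x|).
\end{equation}
In particular the proper function $|x|$ has no critical points near the origin. So for small $r_1$, the set $F^{-1}(B_{r_1})$ is a finite union of annuli, each of which meets every sphere $\partial B_r$, $r<r_1$, in one circle. Let $E$ be one of them, and put
\[
E_r=E\cap\{r\le|x|\le4r\}.
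\]

\medskip\noindent\emph{(ii) Each end has one sheet.}
By the bound on area ratios, the connected set $E_r$ is covered by a bounded number of the graphs in \eqref{localosc}. Hence
\begin{equation}\label{annosc}
\osc_{E_r}\nu\le C\epsilon(8r).
\end{equation}
Let $\Pi$ be a plane through the origin which is nearly orthogonal to $\nu$ on $E_r$. By \eqref{radial}, the distance from $\Pi$ on $E_r$ is a small multiple of $r$. So the projection from $E_r$ to $\Pi$ is a finite covering over the annulus $\{2r\le|y|\le3r\}$.

Each component of this covering is an annulus whose core winds about the axis $\Pi^\perp$ as many times as the degree of the component. Its image under $\varphi_j$ has the same winding number for large $j$. Lemma \ref{nobranch} shows that the degree is one. The circle $E\cap\{|x|=5r/2\}$ lies in the union of the components and meets each of them, so there is only one component. Thus the part of $E_r$ over $\{2r\le|y|\le3r\}$ is a single graph $G_r$ of small slope.

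\medskip\noindent\emph{(iii) The curvature decays.}
We use the Gauss map as in Simon \cite{S1}. Put
\[
e(r)=\int_{E\cap\{|x|<r\}}|A|^2,
\]
and let $t<r/4$. On the annulus made up of $G_t$, $G_r$ and the part of $E$ between them, define a map $\tilde\nu$ to the unit sphere as follows. Between $G_t$ and $G_r$ it equals $\nu$. On $G_r$, interpolate with a cutoff function between $\nu$ and its mean value over $G_r$, and normalize, so that $\tilde\nu$ is constant near the outer boundary. This is possible by \eqref{annosc}. Do the same on $G_t$, making $\tilde\nu$ constant near the inner boundary. The Poincar\'e inequality gives
\[
\int_{G_r}|\nabla\tilde\nu|^2\le C\int_{G_r}|A|^2,
\]
and likewise for $G_t$.

Extended by constants, $\tilde\nu$ is a continuous $W^{1,2}$ map between two-spheres. Its energy is small, so its degree is zero and its Jacobian has integral zero. The Jacobian of $\nu$ is the Gauss curvature $K$. Letting $t\to0$, we conclude that
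\[
\Big|\int_{E\cap\{|x|<r\}}K\Big|\le C\big(e(4r)-e(r)\big).
\]
Now $|A|^2=H^2-2K$ and $H^2\le\frac12|A|^2+2f^2$. By H\"older's inequality and the bound on area ratios, $\int_{\{|x|<r\}}f^2\le Cr^{2\alpha}$. Therefore
\[
e(r)\le C\big(e(4r)-e(r)\big)+Cr^{2\alpha}.
\]
Adding $Ce(r)$ to both sides gives $e(r)\le\kappa\,e(4r)+r^{2\alpha}$ with $\kappa=C/(C+1)<1$. By iteration, $e(r)\le Cr^{2\beta}$ for some $\beta\in(0,\alpha)$. There are only finitely many ends, so $\epsilon(r)\le Cr^\beta$.

\medskip\noindent\emph{(iv) The extension.}
By \eqref{annosc} and (iii), the oscillations of $\nu$ on the sets $E_{4^{-k}}$ are summable. So $\nu$ has a limit $\nu_0$ at the puncture of $E$, and in (ii) we may take $\Pi=\nu_0^\perp$ for all small $r$. Hence near the origin $E$ is the graph of a function $u$ over a punctured disk. This function extends to a $C^1$ function with $u(0)=0$ and $Du(0)=0$.

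As $Du$ is bounded and $D^2u$ is square integrable on the punctured disk, $u$ belongs to $W^{2,2}$ of the full disk. By \eqref{graphest} it belongs to $W^{2,q}$ near the origin. The equation $H_g=0$ still holds almost everywhere. This completes Step 4.

\subsection{Completion of Step 5: Surgery}
Fix a point of $P$, and let $m\ge0$ be the number of sheets of $F$ through it. These sheets have a common tangent plane. Otherwise two of them would cross transversally at points outside $P$, and $\varphi_j$ could not be injective.

Choose coordinates in which this plane is horizontal. Take a small cylinder $Z=D_r\times(-r,r)$ such that in a neighborhood of $\overline Z$, the surface $F$ consists of the graphs of $m$ functions $u_1,\dots,u_m$ with $|u_i|<r/2$.

Given a small $t>0$, for large $j$ the part of $\Sigma_j$ in $Z\setminus(D_t\times(-t,t))$ consists of $m$ disjoint graphs $u_i^j$ over $D_r\setminus D_t$, and $u_i^j\to u_i$ in $C^1$. After passing to a subsequence and relabeling, $u_1^j<\dots<u_m^j$ near $\partial D_r$. The same order then holds on all of $D_r\setminus D_t$. Since $t$ is arbitrary,
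\[
u_1\le\dots\le u_m\quad\text{on }D_r.
\]
Let $\chi$ be a cutoff function which equals $0$ on $D_{r/2}$ and $1$ outside $D_{3r/4}$. Set
\[
v_i^j=\chi\,u_i^j+(1-\chi)(u_i+i/j).
\]
Then $v_1^j<\dots<v_m^j$, and $v_i^j\to u_i$ in $C^1(D_r)$.

Replace $\Sigma_j\cap Z$ by the graphs of the $v_i^j$, and do this at every point of $P$. The result is a closed embedded surface $\tilde\Sigma_j$. We parametrize it by $\varphi_j$ outside the cylinders. On each new graph we interpolate between the horizontal component of $\varphi_j$, which is $C^1$ close to the identity, and the identity itself. This gives embeddings $F_j:S\to M$ with image $\tilde\Sigma_j$ and with $F_j\to F$ in $C^1$. After a small perturbation they are smooth.

It remains to see that $\tilde\Sigma_j$ is derived from $\Sigma_j$. The surface $\Sigma_j$ meets the sphere $\partial Z$ transversally in $m$ circles. Compress along the disks they bound in $\partial Z$, innermost first, and delete the components inside $Z$. Up to isotopy, what remains is $\Sigma_j\setminus Z$ capped off by $m$ disjoint disks in $Z$. A system of disjoint disks in a ball is determined up to isotopy by its boundary. So after treating every point of $P$ we have a surface isotopic to $\tilde\Sigma_j$. This proves Proposition \ref{compact}. \qed

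\section{Proofs of the Main Results}\label{last}

\noindent\emph{Proof of Theorem \ref{main}.}
Let $g_j$ be an approximating sequence given by Lemma \ref{admissible}, and apply Theorem \ref{smooth} to each $g_j$. As $\epsilon\to0$, the surface $\Gamma^\epsilon$ converges smoothly to a covering of $\bigcup\Gamma_i$ with $n_i$ sheets over $\Gamma_i$. So for $\epsilon$ small, depending on $j$, the surface $\Sigma_j=\Gamma^\epsilon$ satisfies
\begin{equation}\label{approx}
\sup_{\Sigma_j}|H_{g_j}|\le1/j,\qquad|\Area_{g_j}(\Sigma_j)-W(g_j)|\le1/j.
\end{equation}
It is derived from $\Sigma_0$, so it is orientable and its genus is at most that of $\Sigma_0$. Since $W(g_j)\to W(g)>0$, Proposition \ref{compact} gives the theorem. \qed

\medskip
For Theorem \ref{endpoint} we replace graphs by conformal parametrizations. We quote two results, both of which rest on the estimates of M\"uller-\v Sver\'ak \cite{MS}. The first is what the bubble tree construction of Chen-Li gives once the constant components are discarded.

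\begin{lemma}[{\cite[Theorem 1 and its proof]{CL}}]\label{bubble}
Let $\Sigma_j$ be closed connected oriented surfaces in a fixed ball of $\mathbb R^N$, with bounded genus, area and $\int|A|^2$. For a subsequence there are a closed Riemann surface $S$, possibly empty or disconnected, a finite set $Y\subset S$, and embeddings $\varphi_j$ into $\Sigma_j$ of open sets exhausting $S\setminus Y$, with the following properties.

The differentials $d\varphi_j$ are locally uniformly bounded and nondegenerate. The maps $\varphi_j$ converge weakly in $W^{2,2}_{loc}$ to a conformal immersion $F$ of $S\setminus Y$. Finally, $\Area(F)=\lim\Area(\Sigma_j)$ and $\gen(S)\le\liminf\gen(\Sigma_j)$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 3.1]{KL}}]\label{puncture}
Let $F$ be a $W^{2,2}_{loc}$ conformal immersion of the punctured disk into $\mathbb R^N$, with $\log|dF|$ locally bounded and with finite area and finite $\int|A|^2$. Then $F$ is $W^{2,2}$ near the origin, and $|dF|=|z|^{m-1}e^{\omega}$ for an integer $m\ge1$ and a continuous function $\omega$.
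\end{lemma}

\noindent\emph{Proof of Theorem \ref{endpoint}.}
Choose $g_j$ and $\Sigma_j$ as in \eqref{approx}. By Remark \ref{critical}, the bounds \eqref{apriori} hold with $q=2$. Embed $(M,g_0)$ isometrically in $\mathbb R^N$. Each component of $\Sigma_j$ contributes at least $16\pi$ to $\int|\vec H|^2$, so the number of components is bounded. We apply Lemma \ref{bubble} to each of them. This gives a map $F:S\setminus Y\to M$ of $g$-area $W(g)$, and \eqref{genusbound} holds.

In local coordinates, \eqref{mc} reads
\[
H_{g_j}=a_j\cdot D^2\varphi_j+b_j\cdot(\partial g_j\circ\varphi_j).
\]
The coefficients are smooth functions of $g_j\circ\varphi_j$ and $d\varphi_j$. They are locally bounded, and along a subsequence they converge almost everywhere. Also $\varphi_j\to F$ locally uniformly and $\Theta(\mu_j)\le C$. The proof of Lemma \ref{trace} therefore shows that $\partial g_j\circ\varphi_j\to\partial g\circ F$ in $L^2_{loc}$. Passing to the weak limit gives $H_g=0$.

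It remains to show that $m=1$ in Lemma \ref{puncture} at each point of $Y$. Consider the maps
\[
F_\lambda(z)=\lambda^{-m}\big(F(\lambda z)-F(0)\big).
\]
On compact subsets of $\mathbb C\setminus\{0\}$ we have $|dF_\lambda|\to e^{\omega(0)}|z|^{m-1}$ as $\lambda\to0$. The second fundamental forms of $F_\lambda$, and hence also $\Delta F_\lambda$, tend to zero in $L^2$ there. So a subsequence converges locally uniformly to a conformal map into a plane tangent to $M$. In suitable coordinates on this plane the limit is $cz^m$ with $c\ne0$.

Now use normal coordinates on $M$ at $F(0)$. Take first $\lambda$ small and then $j$ large. After rescaling, $\varphi_j$ is an embedding of $\{1\le|z|\le2\}$ into $\mathbb R^3$ which is uniformly close to $(cz^m,0)$. Lemma \ref{nobranch} forces $m=1$. Hence $dF$ is bounded and uniformly nondegenerate on $S$. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{sphere}.}
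For the first claim, apply Theorem \ref{main} with $\Sigma_0$ a sphere, and take one component of $S$.

For the second, let $g_j\to g$ in $W^{2,p}$ be smooth. Their scalar curvatures $R_j$ converge in $L^p$ to that of $g$. So there are smooth functions $V_j\ge(6-R_j)_+$ with $V_j\to0$ in $L^p$.

By standard elliptic theory, the map $(w,\lambda)\mapsto-8\Delta_gw-\lambda$ is an isomorphism from $\{w\in W^{2,p}:\int w=0\}\times\mathbb R$ to $L^p$. Since $p>3/2$, the operators $-8\Delta_{g_j}-V_j$ converge in norm to $-8\Delta_g$ as maps from $W^{2,p}$ to $L^p$. For large $j$ we can therefore solve
\[
-8\Delta_{g_j}w_j-V_jw_j-\lambda_j=V_j,
\]
with $w_j$ smooth, $w_j\to0$ in $W^{2,p}$ and $\lambda_j\to0$.

Put $u_j=1+w_j$. The metrics $u_j^4g_j$ converge to $g$ in $W^{2,p}$, and their scalar curvatures are
\[
u_j^{-5}\big((R_j+V_j)u_j+\lambda_j\big)\ge6-o(1).
\]
After scaling by constants tending to $1$, we obtain an approximating sequence with scalar curvature at least $6$.

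Marques-Neves \cite{MN} proved that every smooth metric on $S^3$ with scalar curvature at least $6$ admits an embedded minimal sphere of area at most $4\pi$. Apply Proposition \ref{compact} to these spheres $\Sigma_j$. The limit is a union of spheres of total area at most $4\pi$. It is not empty, because \eqref{gb} and \eqref{apriori} give
\[
8\pi\le C\int f_j^2\,d\mu_j\le C\mu_j(M)^{\alpha}.
\]
This proves the corollary. \qed

\section{Appendix A}

We prove Lemma \ref{linear}. The hypothesis allows us to write
\[
\Delta u+b\cdot D^2u=\tilde f,
\]
where $b$ and $\tilde f$ are measurable, $|b|\le\delta_0$ and $|\tilde f|\le|f|$. After subtracting an affine function from $u$, the Sobolev-Poincar\'e inequality in two dimensions gives $\|u\|_{W^{1,q}(D_1)}\le C\|D^2u\|_{L^2(D_1)}$.

Let $\eta$ be a cutoff function supported in $D_1$ and equal to $1$ on $D_{1/2}$. Put $v=\eta u$, and extend $b$ by zero. Then $\Delta v+b\cdot D^2v=h$ on $\mathbb R^2$, where $h$ is supported in $D_1$ and
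\[
\|h\|_{L^q}\le C\big(\|D^2u\|_{L^2}+\|f\|_{L^q}\big).
\]

By the Calder\'on-Zygmund theorem, $T=D^2\Delta^{-1}$ is bounded on both $L^2(\mathbb R^2)$ and $L^q(\mathbb R^2)$. Choose $\delta_0$ so that $b\cdot T$ has norm at most $1/2$ on both spaces. The function $\Delta v\in L^2$ solves $(I+b\cdot T)\Delta v=h$, and so
\[
\Delta v=\sum_{k\ge0}(-b\cdot T)^kh.
\]
This series also converges in $L^q$. Hence $\|D^2v\|_{L^q}\le C\|h\|_{L^q}$, which proves the lemma. \qed

\end{document}
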